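\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cond}{cond}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\par\smallskip\noindent}

\title{Christoffel sampling and least squares approximation in near-linear time\\ for redundant bases on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

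\begin{abstract}
Computing Christoffel samples for $n$ non-orthogonal functions, and solving the ill-conditioned least squares problem that follows, generally takes about $n^3$ operations. We show that both tasks can be done in near-linear time for a large class of redundant bases in any fixed dimension. The underlying weighted point set is arbitrary, and the cost is polylogarithmic in the regularization parameter. As a first consequence, a Fourier extension that is as accurate as the regularized least squares fit of degree $N$ can be computed in near-linear time on any such point set, provided that degree $(1+\delta)N$ is allowed. As a second consequence, linear systems with Gaussian, Mat\'ern or inverse multiquadric kernel matrices can be solved deterministically in $M\operatorname{polylog}(M/\epsilon)$ operations for any $M$ points in the unit cube, where $\epsilon$ is both the regularization and the accuracy. The proofs rest on a commutator inequality, which shows that regularization makes these problems local however the points are placed.
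\end{abstract}

\section{Introduction}
Let $\rho$ be a probability measure on $X\subseteq\R^d$ and let $\Phi=\{\phi_1,\dots,\phi_n\}$ be a non-orthogonal set of functions. We wish to approximate $f\in L^2_\rho(X)$ from point values by nearly minimizing
\begin{equation}\label{eq:objective}
 \cE_\rho(c)=\Big\|f-\sum_{j}c_j\phi_j\Big\|_{L^2_\rho}^2+\epsilon^2\|c\|_2^2 .
\end{equation}
The parameter $\epsilon$ is typically tiny, since it represents the working precision \cite{AH,HH}. Christoffel sampling \cite{CM,Adcock} achieves this with few values of $f$: about $n^\epsilon\log n^\epsilon$ draws from a density proportional to the numerical inverse Christoffel function $k^\epsilon$ suffice, where $n^\epsilon\le n$ is the numerical dimension \cite{HH}.

What remains expensive is the computation. Herremans and Adcock \cite{HA} approximate $k^\epsilon$ by iterative refinement, which avoids a very large grid if the intermediate densities can be sampled. Their method uses dense factorizations and costs $n^3$ operations up to logarithms, as does the final fit. They ask for faster methods when $n^\epsilon\ll n$, and for reliable estimates of $n^\epsilon$.

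The cost of the fit is an older obstacle. For Fourier extension, near-linear algorithms exist on an interval \cite{Lyon,MH16}. On general domains, the algorithms of \cite{MH18,AZ} must resolve about $n^{1-1/d}$ intermediate singular values. Up to logarithms they cost $n^{3-2/d}$, which is already quadratic in the plane. Unpreconditioned iterations do not help, because the condition number is of order $1/\epsilon$.

We remove both bottlenecks for bases whose kernel $\cK(x,y)=\sum_j\phi_j(x)\overline{\phi_j(y)}$ is, up to a negligible error, of the form
\begin{equation}\label{eq:class}
 \cK(x,y)=\Big(\sum_{j=1}^p\psi_j(x)\overline{\psi_j(y)}\Big)\int e^{\ii\omega\cdot(x-y)}\,e^{-|x-y|^2/(2h^2)}\,d\sigma(\omega,h).
\end{equation}
Here the $\psi_j$ are arbitrary functions, and $\sigma$ is a finite positive measure on
$\{(\omega,h): h_{\min}\le h\le\infty,\ |\omega|_\infty\le B/h\}$.
This class contains the standard radial kernels, smoothly truncated Fourier and Chebyshev frames, and their enrichments by singular weights. For fixed $d$, and up to logarithmic factors, our results are as follows.
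\begin{itemize}
\item For \emph{any} measure on $M$ points, all values of $k^\epsilon$, the number $n^\epsilon$ and the minimizer of \eqref{eq:objective} can be approximated deterministically in $\cO(M)$ operations (Theorem~\ref{thm:main}). Hence Christoffel sampling and the subsequent fit take near-linear time (Corollary~\ref{cor:sampling}).
\item Regularized kernel systems can be solved in $\cO(M)$ operations on arbitrary points, for every H\"older continuous radial kernel that is positive definite in all dimensions (Corollary~\ref{cor:radial}).
\item Near-best Fourier extensions can be computed in $\cO(M+n)$ operations from any $M$ data points. On Lipschitz domains the entire procedure, including the choice of samples, costs $\cO(n)$ and needs only draws from $\rho$ (Corollary~\ref{cor:fourier}).
\end{itemize}

\subsection{Regularization and locality}
Let $A$ be a positive definite matrix indexed by points, and let $Q$ be the diagonal matrix of one coordinate of these points. Our analysis is based on the inequality
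\begin{equation}\label{eq:local}
 \pm\ii\,(QA-AQ)\preceq\lambda A .
\end{equation}
For a convolution kernel it holds when the logarithm of the Fourier transform is $\lambda$-Lipschitz. That condition fails for a Gaussian. However, once a tiny multiple $\zeta$ of the identity is added, \eqref{eq:local} holds with $\lambda$ equal to the width of the Gaussian times about $\sqrt{\log(1/\zeta)}$.

Inequality \eqref{eq:local} survives deleting points and changing their weights, so the geometry of the point set plays no role. We show that it allows the \emph{inverse} of $A$ to be assembled from two slightly overlapping halves, with a small relative error in the Loewner order. We alternate such splittings with low-rank updates, one for each length scale of the kernel.

\subsection{Connection to kernel matrices}
For a discrete measure, the values of $k^\epsilon$ are rescaled ridge leverage scores, and \eqref{eq:objective} is kernel ridge regression. Multiplication by a kernel matrix has long been fast \cite{GS}, but inversion is harder. Nystr\"om methods cost about $M(n^\epsilon)^2$ \cite{MM}. Hierarchical direct solvers \cite{AFGHO,MDHY} depend on ranks that grow with $M$ when $d\ge2$. For iterations based on fast transforms, as in \cite{GRB}, the available bounds are polynomial in $1/\epsilon$.

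The closest results are those of Sch\"afer, Sullivan and Owhadi \cite{SSO} and Sch\"afer, Katzfuss and Owhadi \cite{SKO}. They prove near-linear complexity for Green's functions of elliptic operators on homogeneously distributed points. Angleitner, Faustmann and Melenk \cite{AFM} prove that hierarchical approximations of the inverse exist for certain kernels of finite smoothness. We know of no earlier near-linear bound for the Gaussian kernel of arbitrary width in dimension $d\ge2$, or for a general radial kernel on arbitrary points.

\subsection{Other related work}
Several of our tools are classical. Quadratic partitions of unity and commutator estimates underlie the IMS localization formula \cite{Simon}. Overlapping domain decomposition for radial basis functions is studied in \cite{BLB,YBK}. Recursive use of the Woodbury formula appears in \cite{AFGHO}, and trees with overlapping children in \cite{LMGY}. Our bound for pivoted Cholesky factorization \cite{HPS} is a determinant argument of the kind used in \cite{DPW}. The new ingredients are the splitting estimate under \eqref{eq:local} and its use across scales.

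Fast extension methods for smooth functions on regular domains are given in \cite{PUX,BP}. They do not compete with the minimizer of \eqref{eq:objective} for arbitrary data. Sparsification can remove the logarithm from the number of samples at polynomial cost, see \cite{CDKU} and its references. We do not pursue this here.

\subsection{Overview of the paper}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:algorithm} describes the algorithm. Section~\ref{sec:theory} contains the main theorem and its proof. Section~\ref{sec:applications} treats radial kernels and extension frames, and Section~\ref{sec:conclusions} states what remains open.

\section{Symbols and notation}\label{sec:notation}
The dimension $d$ is fixed, and implied constants may depend on it. We count operations in exact arithmetic. Comparisons, the floor function, elementary functions and the standard normal distribution function $\mathcal N$ have unit cost.

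Write $v_c=\sum_jc_j\phi_j$. For a finite measure $\rho$, let $c_\rho$ minimize \eqref{eq:objective} and put
\[
 \|c\|_\rho^2=\|v_c\|_{L^2_\rho}^2+\epsilon^2\|c\|_2^2,\qquad
 k^\epsilon(x)=\max_{c\ne0}\frac{|v_c(x)|^2}{\|c\|_\rho^2},\qquad
 n^\epsilon=\int_Xk^\epsilon\,d\rho .
\]
These agree with the definitions of $k^\epsilon$ and $n^\epsilon$ through the Gram matrix in \cite{HA}. By orthogonality,
\begin{equation}\label{eq:pyth}
 \cE_\rho(c)=\cE_\rho(c_\rho)+\|c-c_\rho\|_\rho^2 .
\end{equation}

For $\rho=\sum_{i=1}^M\rho_i\delta_{x_i}$, set $V_{ij}=\sqrt{\rho_i}\,\phi_j(x_i)$, $b_i=\sqrt{\rho_i}f(x_i)$ and
\[
 K=\epsilon^{-2}VV^*,\qquad K_{ij}=\epsilon^{-2}\sqrt{\rho_i\rho_j}\,\cK(x_i,x_j),\qquad T=\max(1,\Tr K).
\]
The identity $(V^*V+\epsilon^2I)^{-1}V^*=V^*(VV^*+\epsilon^2I)^{-1}$ gives
\begin{equation}\label{eq:dual}
\begin{gathered}
 \tau_i:=\rho_ik^\epsilon(x_i)=1-\big((I+K)^{-1}\big)_{ii},\\
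 c_\rho=\epsilon^{-2}V^*(I+K)^{-1}b,\qquad
 \cE_\rho(c_\rho)=b^*(I+K)^{-1}b .
\end{gathered}
\end{equation}
In this discrete setting $\Phi$ may be infinite, since only the range of $V^*$ matters. If $\|\alpha-(I+K)^{-1}b\|_2\le\zeta\|b\|_2$ and $c=\epsilon^{-2}V^*\alpha$, then
\begin{equation}\label{eq:inexact}
 \|c-c_\rho\|_\rho^2\le\|K^2+K\|\,\zeta^2\|b\|_2^2\le\zeta^2(1+T)^3\,\cE_\rho(c_\rho).
\end{equation}

For matrices, $\|\cdot\|$ is the spectral norm, $\circ$ is the entrywise product, $[Q,A]=QA-AQ$, and $A[Z]$ is the principal submatrix on an index set $Z$. We put $\|\alpha\|_A^2=\alpha^*A\alpha$, and write
\[
 A\approx_\eta A'\qquad\text{if}\qquad e^{-\eta}A'\preceq A\preceq e^{\eta}A'.
\]
Finally, $(G_h)_{ij}=\exp(-|x_i-x_j|^2/(2h^2))$. Both $G_h$ and entrywise products of positive semidefinite matrices are positive semidefinite.

\section{Description of the algorithm}\label{sec:algorithm}
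\subsection{Main objective}
We need an upper bound for $k^\epsilon$ with a small integral, and a solver for the sampled problem. The following known result explains why.

\begin{lemma}[{\cite[Lemma 3.1]{HA}}]\label{lem:sampling}
Let $\rho$ be a probability measure, $u\ge k^\epsilon>0$, $U=\int u\,d\rho\ge1$ and $0<\gamma<1$. Draw $m=\lceil11U\log(16U/\gamma)\rceil$ independent points $y_k$ from $u\,d\rho/U$, and let
\[
 \hat\rho=\sum_{k=1}^m\frac{U}{m\,u(y_k)}\,\delta_{y_k}.
\]
With probability at least $1-\gamma$, we have $\|c\|_\rho^2\le2\|c\|_{\hat\rho}^2$ for all $c$.
\end{lemma}
The cited lemma assumes that the Gram matrix has norm at least $\epsilon^2$. Otherwise the conclusion above holds trivially. Note also that $\Ex\,\cE_{\hat\rho}(c)=\cE_\rho(c)$ for fixed $c$.

\begin{corollary}\label{cor:transfer}
If $\|\cdot\|_\rho^2\le C\|\cdot\|_{\hat\rho}^2$ and $\cE_{\hat\rho}(c)\le2\cE_{\hat\rho}(c_{\hat\rho})$, then $\cE_\rho(c)\le\cE_\rho(c_\rho)+2C\,\cE_{\hat\rho}(c_\rho)$.
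\end{corollary}
\begin{proof}
By \eqref{eq:pyth} for $\hat\rho$, we have $\|c-c_\rho\|_{\hat\rho}^2\le2\|c-c_{\hat\rho}\|_{\hat\rho}^2+2\|c_\rho-c_{\hat\rho}\|_{\hat\rho}^2\le2\cE_{\hat\rho}(c_\rho)$. Now apply \eqref{eq:pyth} for $\rho$.
\end{proof}

In view of \eqref{eq:dual}, both tasks concern $(I+K)^{-1}$. Given $0<\eta,\zeta\le1$, we will construct a matrix $P$, with an explicit diagonal and fast products, such that
\begin{equation}\label{eq:goal}
 P^{-1}-I\approx_\eta K+\zeta I .
\end{equation}
It matters that the identity is subtracted in \eqref{eq:goal}. The numbers $\tau_i$ can be very small, and an estimate of the form $P\approx_\eta(I+K)^{-1}$ would not resolve them.

\subsection{Recursive scheme}
Suppose the points lie in a cube of side $D$, and let $h_\ell=2^{-\ell}D$. We call $K$ \emph{layered} if, for some $L\ge1$,
\begin{equation}\label{eq:layered}
 K=K_0+\dots+K_L,\qquad K_0\succeq0,\qquad K_\ell=\Gamma_\ell\circ G_{h_\ell}\ \text{ with }\Gamma_\ell\succeq0\quad(1\le\ell\le L).
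\end{equation}
The algorithm uses the parameters
\begin{equation}\label{eq:parameters}
 H=2dL,\quad\Lambda=\log\frac{16HMT}{\eta\zeta},\quad R=\frac{96H^2\Lambda}{\eta},\quad
 \Delta_\ell=\frac{Rh_\ell}{6H},\quad w_\ell=\frac{\Delta_\ell}{\sqrt{2\Lambda}} .
\end{equation}
For an index set $Z$ and a level $\ell$, it approximates $(I+A_\ell[Z])^{-1}$, where
\[
 A_\ell=\zeta I+K_\ell+\dots+K_L,\qquad A_{L+1}=\zeta I .
\]
The \emph{extent} of $Z$ in a coordinate is the length of the smallest interval containing that coordinate of its points.

If some extent exceeds $Rh_\ell$, the set is split. Given $\Delta,w>0$, define
\begin{equation}\label{eq:angle}
 \vartheta(t)=0\ \ (t\le-\Delta),\qquad \vartheta(t)=\tfrac\pi2\,\mathcal N(t/w)\ \ (|t|<\Delta),\qquad \vartheta(t)=\tfrac\pi2\ \ (t\ge\Delta).
\end{equation}
Let $q_i$ be the chosen coordinate of $x_i$, and let $t_0$ be the position of the cut. Put
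\begin{equation}\label{eq:split}
\begin{gathered}
 Z_-=\{i\in Z:q_i<t_0+\Delta\},\qquad Z_+=\{i\in Z:q_i>t_0-\Delta\},\\
 \Theta=\diag\big(\vartheta(q_i-t_0)\big)_{i\in Z},\qquad
 W\alpha=\big((\cos\Theta\,\alpha)|_{Z_-},\,(\sin\Theta\,\alpha)|_{Z_+}\big).
\end{gathered}
\end{equation}
The cosine vanishes outside $Z_-$ and the sine outside $Z_+$, so $W^*W=I$.

If no extent exceeds $Rh_\ell$, the layer $K_\ell[Z]$ is replaced by a low-rank matrix $FF^*$. We obtain $F$ from the Cholesky algorithm that always pivots on the largest remaining diagonal entry. Its residual $K_\ell[Z]-FF^*$ is positive semidefinite. The complete procedure is Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{\textsc{Build}$(Z,\ell)$. The output is $P=\textsc{Build}(\{1,\dots,M\},0)$.}\label{alg}
\begin{algorithmic}
\If{$\ell=L+1$}
 \State \Return $(1+\zeta)^{-1}I$
\ElsIf{the extent of $Z$ in some coordinate exceeds $Rh_\ell$}\Comment{split}
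 \State Place $H$ disjoint open intervals of length $2\Delta_\ell$ in the middle third of this range
 \State Let $t_0$ be the midpoint of one that contains $q_i$ for at most $|Z|/H$ indices $i\in Z$
 \State Form $Z_\pm$ and $W$ by \eqref{eq:angle} and \eqref{eq:split} with $\Delta=\Delta_\ell$, $w=w_\ell$
 \State \Return $W^*\big(\textsc{Build}(Z_-,\ell)\oplus\textsc{Build}(Z_+,\ell)\big)W$
\Else\Comment{update}
 \State Run pivoted Cholesky until $\Tr(K_\ell[Z]-FF^*)\le\eta\zeta/(16H)$
 \State $P'\gets\textsc{Build}(Z,\ell+1)$; compute and store $Y=P'F$ and $(I+F^*Y)^{-1}$
 \State \Return $P'-Y(I+F^*Y)^{-1}Y^*$
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{Discussion}
The returned matrices are stored as the displayed expressions and are never formed entrywise. The algorithm needs only the points and individual entries of the layers. It does not need a bound on $k^\epsilon$, on $n^\epsilon$ or on any rank.

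Two features keep the recursion under control. The overlap is wide compared with $h_\ell$, so each split loses only $\eta/(2H)$ in \eqref{eq:goal}. It is also thin compared with $Z$, so each split duplicates only a fraction $1/H$ of the points. At most $H$ splits occur along any branch.

\section{Theoretical results}\label{sec:theory}
We first state the main result. In it, the $\psi_j(x_i)$ are given. We assume that the part of the integral in \eqref{eq:class} belonging to one layer, as defined in the proof, can be evaluated in $\cO(\bar\Lambda)$ operations. This is verified for the examples in Section~\ref{sec:applications}.

\begin{theorem}\label{thm:main}
Let $\cK$ be of the form \eqref{eq:class}. Let $\rho$ be any positive measure on $M$ points in a cube of side $D$, and let $\epsilon>0$ and $0<\eta,\zeta\le1$. Put
\[
 \bar\Lambda=\log\frac{2MT(2+D/h_{\min})}{\eta\zeta}.
\]
Using
\begin{equation}\label{eq:cost}
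 \cO\Big(M\,p^2\Big(\frac{1+B}{\eta}\Big)^{2d}\bar\Lambda^{7d+3}\Big)
\end{equation}
operations, one can compute deterministically
\begin{enumerate}
\item[(i)] numbers $\tilde\tau_1,\dots,\tilde\tau_M$ with $e^{-\eta}\tau_i\le\tilde\tau_i\le e^{\eta}(\tau_i+\zeta)$;
\item[(ii)] for any given $b$, a vector $\alpha$ with $\|\alpha-(I+K)^{-1}b\|_2\le\zeta\|b\|_2$.
\end{enumerate}
\end{theorem}
Summing (i) gives an estimate of $n^\epsilon=\sum_i\tau_i$. Since $\tau_i\ge K_{ii}/(1+T)$, a small enough $\zeta$ makes all the errors relative. The theorem follows from the next statement about Algorithm~\ref{alg}, in which no translation invariance is assumed.

\begin{theorem}\label{thm:layered}
Let $K$ be layered, with parameters as in \eqref{eq:parameters}. Suppose that, for every $\ell$ and every $Z$ whose points lie in a cube of side $Rh_\ell$, the matrix $K_\ell[Z]$ has at most $r\ge1$ eigenvalues larger than $e^{-2\Lambda}T$. Then Algorithm~\ref{alg} returns a positive definite $P$ satisfying \eqref{eq:goal}. Constructing $P$ and its diagonal takes $\cO(ML^2r^2)$ operations and $\cO(MLr)$ entries of the layers. A product with $P$ takes $\cO(MLr)$ operations.
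\end{theorem}

\begin{proof}
\mbox{}\step{1. Size of the recursion tree}
A split is possible whenever it is called for, because the middle third is longer than $Rh_\ell/3=2H\Delta_\ell$. Both children are nonempty. Their extents in the chosen coordinate are at most $2/3$ of that of the parent, and
\[
 |Z_-|+|Z_+|\le(1+1/H)|Z|.
\]
A split requires an extent larger than $2^{-L}D$. Since $(2/3)^{2L}<2^{-L}$, each coordinate is split at most $2L$ times along a branch. A branch thus contains at most $H$ splits and $L+1\le H$ updates.

By induction on the number of splits, the descendants of a node $Z$ at any fixed depth have total size at most $(1+1/H)^H|Z|\le e|Z|$. No split occurs at level $0$, since $Rh_0\ge D$.

\step{2. Establishing \eqref{eq:goal}}
We show that a node $(Z,\ell)$ of height $j$ returns a positive definite $P$ with
\[
 P^{-1}-I\approx_{j\eta/(2H)}A_\ell[Z].
\]
The root has height at most $2H$, so this gives \eqref{eq:goal}. At a leaf the relation is an equality.

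At an update, the Woodbury formula gives $P^{-1}=P'^{-1}+FF^*$. The stopping rule and $\zeta I\preceq A_\ell[Z]$ imply
\[
 \Big(1-\frac{\eta}{16H}\Big)A_\ell[Z]\preceq A_{\ell+1}[Z]+FF^*\preceq A_\ell[Z],
\]
so the loss is at most $\eta/(2H)$.

At a split we have $\ell\ge1$. For $k\ge\ell$, the matrix $G_{h_k}$ is the entrywise product of $G_{h_\ell}$ and a positive semidefinite matrix with unit diagonal. Hence $A_\ell[Z]=\Gamma\circ G_{h_\ell}[Z]+\zeta I$ with $\Gamma\succeq0$ and $\Tr\Gamma\le T$. Put $s=\sqrt{2\Lambda}$. Lemma~\ref{lem:gauss} below gives \eqref{eq:local} with $\lambda=sh_\ell$. Moreover,
\[
 w_\ell=8H\lambda/\eta,\qquad\Delta_\ell=sw_\ell,\qquad\cond(A_\ell[Z])\le2T/\zeta .
\]
By Lemma~\ref{lem:split} below, the loss is at most
\[
 \frac{2\lambda}{w_\ell}+2\sqrt{\frac{2T}{\zeta}}\,e^{-\Lambda}\le\frac{\eta}{4H}+\frac{\eta}{4H}.
\]

\step{3. Establishing the cost}
The Cholesky pivots $\pi_1\ge\pi_2\ge\cdots$ are nonincreasing. The product of the first $2r$ is a principal minor of $K_\ell[Z]$. By interlacing, it is at most the product of the $2r$ largest eigenvalues, and hence at most $T^r(e^{-2\Lambda}T)^r$. If a $2r$-th step were taken, we would therefore have $\pi_{2r}\le e^{-\Lambda}T$. But the residual before that step would have trace at most $M\pi_{2r}\le\eta\zeta/(16H)$, so the algorithm would already have stopped. Thus $F$ has at most $\min(2r,|Z|)$ columns. Computing it takes $\cO(|Z|r^2)$ operations and $\cO(|Z|r)$ entries.

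A product with the matrix of a node $Z$ uses one product with each child and $\cO(|Z|r)$ further operations. By Step~1, its total cost is $\cO(H|Z|r)$. Given the children, an update costs $\cO(H|Z|r^2)$, which is dominated by forming $Y$. A split costs $\cO(|Z|+H)$. The diagonal is obtained from the diagonals of the children in $\cO(|Z|r^2)$ operations. Summing over the at most $2H+1$ depths completes the proof.
\end{proof}

The proof used two lemmas. The first says that a Gaussian factor and a tiny regularization make \emph{any} positive semidefinite matrix satisfy \eqref{eq:local}.

\begin{lemma}\label{lem:gauss}
Let $\Gamma\succeq0$ with $\Tr\Gamma\le T$, and let $s\ge1$ satisfy $Te^{-s^2/2}\le\zeta$. Let $Q$ be the diagonal matrix of one coordinate of the points. Then $A=\Gamma\circ G_h+\zeta I$ satisfies
\[
 \pm\ii[Q,A]\preceq sh\,A .
\]
\end{lemma}
\begin{proof}
Let $\xi$ be a standard normal vector in $\R^d$, and let $\xi_a$ be its component in the chosen coordinate. Define $D_\xi=\diag(e^{\ii\xi\cdot x_i/h})$ and $\Gamma_\xi=D_\xi\Gamma D_\xi^*$, so that $0\preceq\Gamma_\xi\preceq TI$. We have
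\[
 \Ex\,e^{\ii\xi\cdot z/h}=e^{-|z|^2/(2h^2)},\qquad
 \Ex\,\xi_ae^{\ii\xi\cdot z/h}=\frac{\ii z_a}{h}\,e^{-|z|^2/(2h^2)} .
\]
Comparing entries gives $\Gamma\circ G_h=\Ex\,\Gamma_\xi$ and $\ii[Q,A]=h\,\Ex\,\xi_a\Gamma_\xi$. Therefore
\[
 \pm\ii[Q,A]\preceq h\,\Ex\,|\xi_a|\Gamma_\xi\preceq sh\,\Gamma\circ G_h+hT\,\Ex\big(|\xi_a|1_{\{|\xi_a|>s\}}\big)I .
\]
The last expectation equals $\sqrt{2/\pi}\,e^{-s^2/2}$, so the last term is at most $sh\zeta I$.
\end{proof}

The second lemma is the splitting estimate. In it, the condition number enters only through a term that decays like $e^{-s^2/2}$.

\begin{lemma}\label{lem:split}
Let $A\succ0$ be indexed by $Z$ and satisfy $\pm\ii[Q,A]\preceq\lambda A$, where $Q=\diag(q_i)$ is real. Let $w\ge\lambda$, $s>0$ and $\Delta=sw$. Define $Z_\pm$ and $W$ by \eqref{eq:angle} and \eqref{eq:split}, and put
\[
 \eta'=\frac{2\lambda}{w}+2\sqrt{\cond(A)}\,e^{-s^2/2}.
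\]
If $P_\pm\succ0$ and $P_\pm^{-1}-I\approx_{\eta''}A[Z_\pm]$, then $P=W^*(P_-\oplus P_+)W$ satisfies
\[
 P^{-1}-I\approx_{\eta'+\eta''}A .
\]
\end{lemma}
\begin{proof}
We may assume $t_0=0$. If $S$ is Hermitian and $\pm\ii[S,A]\preceq\nu A$, then differentiating in $t$ and applying Gr\"onwall's inequality gives
\begin{equation}\label{eq:gronwall}
 \|e^{\ii tS}\alpha\|_A^2\le e^{\nu|t|}\|\alpha\|_A^2\qquad(t\in\R).
\end{equation}

\step{1. The commutator with $\Theta$}
Consider the untruncated function $\vartheta_0(t)=\frac\pi2\mathcal N(t/w)$. For a standard normal variable $\xi$,
\[
 \vartheta_0'(t)=\frac{\sqrt{\pi/8}}{w}\,\Ex\,e^{\ii\xi t/w}.
\]
Since $\vartheta_0(q_i)-\vartheta_0(q_j)=(q_i-q_j)\int_0^1\vartheta_0'(tq_i+(1-t)q_j)\,dt$, it follows that
\[
 [\vartheta_0(Q),A]=\frac{\sqrt{\pi/8}}{w}\;\Ex\int_0^1e^{\ii t\xi Q/w}\,[Q,A]\,e^{\ii(1-t)\xi Q/w}\,dt .
\]
The hypothesis implies $|\beta^*[Q,A]\alpha|\le\lambda\|\alpha\|_A\|\beta\|_A$ for all $\alpha,\beta$. We use \eqref{eq:gronwall} with $S=Q$ on both sides of the commutator and obtain
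\[
 |\alpha^*[\vartheta_0(Q),A]\alpha|\le\sqrt{\frac\pi8}\,\frac\lambda w\;\Ex\,e^{\lambda|\xi|/(2w)}\,\|\alpha\|_A^2\le\frac{2\lambda}{w}\|\alpha\|_A^2 .
\]
The last step uses $w\ge\lambda$ and $\Ex\,e^{|\xi|/2}\le2e^{1/8}$.

The diagonal matrix $E=\Theta-\vartheta_0(Q)$ has norm at most $e^{-s^2/2}$. Hence
\[
 |\alpha^*[E,A]\alpha|\le2\|E\alpha\|_A\|\alpha\|_A\le2\sqrt{\cond(A)}\,e^{-s^2/2}\|\alpha\|_A^2 .
\]
Altogether $\pm\ii[\Theta,A]\preceq\eta'A$, and \eqref{eq:gronwall} with $S=\Theta$ yields
\begin{equation}\label{eq:phase}
 \|e^{\pm\ii\Theta}\alpha\|_A^2\le e^{\eta'}\|\alpha\|_A^2 .
\end{equation}

\step{2. Decomposition and reassembly}
Let $\tilde A=A[Z_-]\oplus A[Z_+]$. The parallelogram law and \eqref{eq:phase} give
\[
 \|W\alpha\|_{\tilde A}^2=\|\cos\Theta\,\alpha\|_A^2+\|\sin\Theta\,\alpha\|_A^2
 =\tfrac12\|e^{\ii\Theta}\alpha\|_A^2+\tfrac12\|e^{-\ii\Theta}\alpha\|_A^2\le e^{\eta'}\|\alpha\|_A^2 .
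\]
Conversely, let $\beta=(\beta_-,\beta_+)$, and extend $\beta_\pm$ from $Z_\pm$ to $Z$ by zero. Then
\[
 W^*\beta=\tfrac12e^{\ii\Theta}(\beta_--\ii\beta_+)+\tfrac12e^{-\ii\Theta}(\beta_-+\ii\beta_+).
\]
By convexity, \eqref{eq:phase} and the parallelogram law,
\[
 \|W^*\beta\|_A^2\le\tfrac12e^{\eta'}\big(\|\beta_--\ii\beta_+\|_A^2+\|\beta_-+\ii\beta_+\|_A^2\big)=e^{\eta'}\|\beta\|_{\tilde A}^2 .
\]
We have shown that $W^*\tilde AW\preceq e^{\eta'}A$ and $WAW^*\preceq e^{\eta'}\tilde A$.

\step{3. Passing to inverses}
Let $C=P_-^{-1}\oplus P_+^{-1}$ and $\theta=e^{\eta'+\eta''}$. We have $C-I\approx_{\eta''}\tilde A$, $W^*W=I$ and $WW^*\preceq I$. Step~2 therefore gives
\[
 W^*CW\preceq I+\theta A,\qquad W(I+\theta^{-1}A)W^*\preceq C .
\]
Since $W$ is an isometry, the first inequality implies
\[
 P=W^*C^{-1}W\succeq(W^*CW)^{-1}\succeq(I+\theta A)^{-1}.
\]
The second says that $C^{-1/2}W(I+\theta^{-1}A)^{1/2}$ is a contraction, which is equivalent to $P\preceq(I+\theta^{-1}A)^{-1}$. Inverting both bounds finishes the proof.
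\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\mbox{}\step{1. The layers}
Take $L=\max(1,\lceil\log_2(D/h_{\min})\rceil)$. Let $K_0$ be the contribution of $h>h_1$ to \eqref{eq:class}, and let $K_\ell$ be that of $h_{\ell+1}<h\le h_\ell$ for $1\le\ell\le L$. A Gaussian of width $h\le h_\ell$ is the product of one of width $h_\ell$ and a positive semidefinite kernel. Hence $K$ is layered. Both $L$ and $\Lambda$ are $\cO(\bar\Lambda)$.

\step{2. The local rank}
Fix $\ell$, and a set $Z$ in a cube of side $Rh_\ell$ with centre $x_0$. Define
\[
 z_{j,\nu}=\big(\epsilon^{-1}\sqrt{\rho_i}\,\psi_j(x_i)e^{\ii\nu\cdot(x_i-x_0)}\big)_{i\in Z}.
\]
The norm of this vector does not depend on $\nu$. The matrix $K_\ell[Z]$ is the integral over the layer of $\Ex\sum_jz_{j,\nu}z_{j,\nu}^*$, where $\nu=\omega+\xi/h$ and $\xi$ is standard normal in $\R^d$.

Put $t=\sqrt{2\log(4d)+4\Lambda}$. Then $|\xi|_\infty\le t$ except with probability at most $\frac12e^{-2\Lambda}$. Since $h>h_\ell/2$, on this event
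\[
 |\nu\cdot(x_i-x_0)|\le a:=dR(B+t).
\]
With $q=\lceil e^2a\rceil$, the Taylor polynomial of degree $q-1$ approximates the exponential to within $a^q/q!\le e^{-q}$. Thus $z_{j,\nu}$ lies within relative distance $e^{-q}$ of a fixed subspace of dimension at most $pq^d$.

The compression of $K_\ell[Z]$ to the orthogonal complement of this subspace has trace at most $(e^{-2q}+\frac12e^{-2\Lambda})T\le e^{-2\Lambda}T$. By the minimax principle, Theorem~\ref{thm:layered} applies with
\[
 r=pq^d=\cO\big(p\,((1+B)/\eta)^d\,\bar\Lambda^{7d/2}\big).
\]
All steps below cost $\cO(ML^2r^2\Lambda)$, which is within \eqref{eq:cost}.

\step{3. Establishing (i)}
Let $\tilde\tau_i=1-P_{ii}$. The function $g(x)=x/(1+x)$ is operator monotone on $[0,\infty)$. It satisfies $g(e^\eta x)\le e^\eta g(x)$, $g(e^{-\eta}x)\ge e^{-\eta}g(x)$ and $g(x)\le g(x+\zeta)\le g(x)+\zeta$. Since $I-P=g(P^{-1}-I)$, relation \eqref{eq:goal} gives
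\[
 e^{-\eta}g(K)\preceq I-P\preceq e^{\eta}\big(g(K)+\zeta I\big).
\]
The diagonal of $g(K)$ is $(\tau_i)$, by \eqref{eq:dual}.

\step{4. Establishing (ii)}
Run Algorithm~\ref{alg} with $1/4$ in place of $\eta$ and $\zeta'=\zeta/(10\cdot3^d)$ in place of $\zeta$.

We also need fast products with $K$. For each $\ell$, sort the points into a grid of cubes of side $Rh_\ell/3$. For each occupied cube, compute a Cholesky factor $F$ of $K_\ell$ on the concentric cube of triple side, with the same stopping rule. Use the rows of $FF^*$ for the points of the central cube, and set the remaining entries in these rows to zero.

The discarded entries have Frobenius norm at most $Te^{-R^2/18}$, and there are none when $\ell=0$. Each point lies in at most $3^d$ of the large cubes, so the low-rank error has norm at most $3^{d/2}\zeta'/(16H)$. Summing over $\ell$, we get a matrix $\tilde K$ with $\|\tilde K-K\|\le3^d\zeta'$ whose products cost $\cO(MLr)$.

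Since $P\preceq I$, relation \eqref{eq:goal} gives
\[
 \|I-P^{1/2}(I+\tilde K)P^{1/2}\|\le e^{1/4}-1+(1+3^d)\zeta'\le\tfrac12 .
\]
The iteration $\alpha\gets\alpha+P(b-(I+\tilde K)\alpha)$, started from zero, therefore halves the error in the norm $\|\cdot\|_{P^{-1}}$ at every step. As $I\preceq P^{-1}\preceq4TI$, after $\cO(\Lambda)$ steps it is within $\zeta\|b\|_2/2$ of $(I+\tilde K)^{-1}b$. Finally, $\|(I+\tilde K)^{-1}-(I+K)^{-1}\|\le\zeta/9$.
\end{proof}

\begin{remark}\label{rem:perturb}
If $K,K'\succeq0$, then $\|(I+K)^{-1}-(I+K')^{-1}\|\le\|K-K'\|$. Thus, if the matrix $K'$ of a given basis is within $\zeta$ of a matrix $K$ covered by Theorem~\ref{thm:main}, the outputs are valid for $K'$ up to a further additive error $\zeta$. The next corollary and its proof allow for such a perturbation.
\end{remark}

\begin{corollary}\label{cor:sampling}
In the setting of Theorem~\ref{thm:main}, let $\rho$ be a probability measure, $\cK(x_i,x_i)>0$ and $0<\gamma<1/2$. From
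\[
 m=\cO\big((n^\epsilon+1)\log((n^\epsilon+2)/\gamma)\big)
\]
values of $f$, one can compute $c$, in the form of a kernel expansion, such that
\[
 \cE_\rho(c)\le(1+4/\gamma)\min\cE_\rho
\]
with probability at least $1-2\gamma$. The cost is $\cO(m\log(2M))$ plus \eqref{eq:cost} with $\eta=1/4$ and $\zeta=(2MT)^{-\cO(1)}$.
\end{corollary}
\begin{proof}
Apply part (i) with $\eta=1/4$ and $\zeta=1/M$, and set $\rho_iu(x_i)=e^{1/4}\tilde\tau_i+1/M$. Then $u\ge k^\epsilon$ and $1\le U\le2n^\epsilon+5$. Draw $\hat\rho$ as in Lemma~\ref{lem:sampling} and merge repeated points.

Choosing $c=\overline{\phi(x)}$ in the definition of $k^\epsilon$ shows that $k^\epsilon(x)\ge\cK(x,x)/(\epsilon^2(1+T))$. Hence the kernel matrix of $\hat\rho$ has trace at most $U(1+T)$. By part (ii) for $\hat\rho$ and \eqref{eq:inexact}, we can compute $c$ with $\cE_{\hat\rho}(c)\le2\cE_{\hat\rho}(c_{\hat\rho})$. By Markov's inequality, $\cE_{\hat\rho}(c_\rho)\le\cE_\rho(c_\rho)/\gamma$ with probability at least $1-\gamma$. Corollary~\ref{cor:transfer} completes the proof.
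\end{proof}

\section{Applications}\label{sec:applications}
\paragraph{a. Radial basis functions and kernel regression.}
By Schoenberg's theorem \cite{Schoenberg}, a continuous radial kernel with $\kappa(0)=1$ is positive definite in all dimensions exactly when
\[
 \kappa(t)=\int_{(0,\infty]}e^{-t^2/(2h^2)}\,d\sigma(h)
\]
for a probability measure $\sigma$. Examples are the Gaussian, the Mat\'ern kernels of every order, and the inverse multiquadrics.

\begin{corollary}\label{cor:radial}
Fix such a kernel with $1-\kappa(t)\le C_0t^\nu$ for some $C_0,\nu>0$. For any $M$ points in a cube of side $D$, let $\mathsf K_{ij}=\kappa(|x_i-x_j|)$. For $0<\epsilon,\zeta\le1$, the vector $(\mathsf K+\epsilon^2I)^{-1}b$ can be computed deterministically to within $\zeta\|b\|_2$ in
\[
 \cO\Big(M\log^{7d+3}\frac{2M(1+D)}{\epsilon\zeta}\Big)
\]
operations. At the same cost, all ridge leverage scores can be computed up to a factor $2$. We regard the quadrature rules for $\sigma$ described in the proof, which do not depend on the positions of the points, as given.
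\end{corollary}
\begin{proof}
Take $\rho_i=1$, $p=1$, $\psi_1=1$ and $B=0$. Since $(1-e^{-1/2})\,\sigma((0,h])\le1-\kappa(h)$, discarding the widths $h<h_{\min}$ changes each entry of $\mathsf K$ by at most $3C_0h_{\min}^\nu$.

In the variable $y=1/(2h^2)$, the integral over a layer $\ell\ge1$ is over an interval $[a,4a)$. The integrand $e^{-yt^2}$ is analytic and bounded by one for $\operatorname{Re}y>0$. In layer $0$ we have $0\le yt^2\le2d$. So on each layer, the Gauss rule for $\sigma$ with $\cO(\log(1/\mu))$ nodes has positive weights and error at most $\mu$, uniformly for $0\le t\le\sqrt d\,D$.

Choose $h_{\min}$ and $\mu$ polynomially small in $\epsilon\zeta/(2M(1+D))$. Apply Theorem~\ref{thm:main} and Remark~\ref{rem:perturb} to the resulting sum of Gaussians, using $(\mathsf K+\epsilon^2I)^{-1}=\epsilon^{-2}(I+K)^{-1}$. The leverage scores are at least $1/(M+1)$, so their additive error can be absorbed.
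\end{proof}
Interpolation is included. If $\mathsf K\succeq\lambda_0I$ with $\lambda_0\le1$, the choice $\epsilon^2=\zeta\lambda_0^2$ changes the inverse by at most $\zeta$. The cost is then polylogarithmic in $1/\lambda_0$.

\paragraph{b. Fourier extension.}
Fix $0<\beta<1$ and let $X\subseteq[0,1-\beta]^d$. Constants may now depend on $\beta$. Write $e_k(x)=e^{2\pi\ii k\cdot x}$ and $n=(2N+1)^d$ with $N\ge1$. For a trigonometric polynomial $v=\sum_ka_ke_k$, put
\[
 \mathcal F(v)=\|f-v\|_{L^2_\rho}^2+\epsilon^2\|a\|_2^2 .
\]
Let $\mathcal F_N$ be the minimum of $\mathcal F$ over polynomials of degree at most $N$ in each variable. This is the value attained by the usual regularized Fourier extension.

We say that $\rho$ is \emph{$d'$-regular} if there is a known $c_0>0$ with the following property. For all $x\in X$ and $0<s\le1$, there is a compact convex set $S\subseteq X$ of dimension $d'$ and diameter at most $s$ such that
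\[
 x\in S\qquad\text{and}\qquad\rho\ge c_0s^{d'}\lambda_S ,
\]
where $\lambda_S$ is the uniform probability measure on $S$. The uniform measure on a closed Lipschitz domain is $d$-regular, by the cone condition. Normalized arc length on a polygon is $1$-regular.

\begin{corollary}\label{cor:fourier}
Let $\rho$ be a probability measure on $X$ and $0<\delta,\epsilon\le1$. Below, $v$ is a trigonometric polynomial of degree at most $(1+\delta)N$ in each variable. The symbol $\tilde\cO$ hides factors polynomial in $1/\delta$ and $\log(2Mn/\epsilon)$, with $M$ omitted in (ii).
\begin{enumerate}
\item[(i)] Let $\rho$ be supported on $M$ arbitrary points at which $f$ is given. Then the coefficients of a polynomial $v$ with $\mathcal F(v)\le(1+\epsilon)\mathcal F_N$ can be computed deterministically in $\tilde\cO(M+n)$ operations.
\item[(ii)] Let $\rho$ be $d'$-regular and $f\in L^2_\rho(X)$. With $\tilde\cO(N^{d'})$ draws from $\rho$ and $\tilde\cO(N^{d'})$ operations, one can compute a kernel expansion of a polynomial $v$ such that, with probability at least $0.9$,
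\[
 \mathcal F(v)\le C\mathcal F_N
\]
and only $\cO((n^\epsilon+1)\log(n^\epsilon+2))$ values of $f$ are used. Here $C$ is absolute, and $n^\epsilon\le2^dn$ is the numerical dimension of the basis defined in the proof. The Fourier coefficients of $v$ take $\tilde\cO(n)$ further operations.
\end{enumerate}
\end{corollary}

\begin{proof}
\mbox{}\step{1. A tapered basis}
Let $\Lambda_0=C_1\log(2Mn/\epsilon)$ with $C_1$ large, and let $N'=\lfloor\delta N/2\rfloor$. For (ii), $M$ is chosen in Step~3. If $N'<\Lambda_0$, then $n=\tilde\cO(1)$, and we use dense linear algebra with the ordinary Fourier basis. Otherwise, set $h=\sqrt{\Lambda_0}/N'\le\Lambda_0^{-1/2}$ and
\[
 g_k=(2\pi h^2)^{d/2}e^{-2\pi^2h^2|k|^2},\qquad
 t_k^2=\sum_{|j|_\infty\le N+N'}g_{k-j},\qquad
 \Phi=\{t_ke_k:|k|_\infty\le N+2N'\}.
\]
Poisson summation and Gaussian tail bounds give, for $z\in X-X$,
\[
 0\le\sum_{k\in\mathbb Z^d}g_ke_k(z)-e^{-|z|^2/(2h^2)}=\cO(e^{-\beta^2\Lambda_0/2}),\qquad
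 \sum_{|k|_\infty>N'}g_k=\cO(e^{-\pi^2\Lambda_0}).
\]
Hence, for some $\mu=\cO(ne^{-\beta^2\Lambda_0/2})$, we have $t_k^2\le1+\mu$ for all $k$, and $t_k^2\ge1-\mu$ for $|k|_\infty\le N$. Moreover, on $X\times X$ the kernel of $\Phi$ is within $\mu$ of
\begin{equation}\label{eq:dirichlet}
 \cK(x,y)=e^{-|x-y|^2/(2h^2)}\sum_{|j|_\infty\le N+N'}e_j(x-y).
\end{equation}
The bounds on $t_k$ show that
\begin{equation}\label{eq:compare}
 \min\cE_\rho\le(1-\mu)^{-1}\mathcal F_N,\qquad\mathcal F(v_c)\le(1+\mu)\,\cE_\rho(c).
\end{equation}

The kernel \eqref{eq:dirichlet} has the form \eqref{eq:class} with $p=1$ and $B=\cO(\sqrt{\Lambda_0}/\delta)$. It can be evaluated in closed form, since the sum is a Dirichlet kernel. On any weighted point set, its matrix differs from that of $\Phi$ by at most $\mu$ times the trace of the latter. All traces that occur are polynomially bounded in $Mn/\epsilon$. By the choice of $C_1$, we can make $\mu$ smaller than any fixed power of $\epsilon/(2Mn)$. Remark~\ref{rem:perturb} therefore applies.

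\step{2. Establishing (i)}
Theorem~\ref{thm:main}(ii), with \eqref{eq:pyth} and \eqref{eq:inexact}, gives $\alpha$ such that $c=\epsilon^{-2}V^*\alpha$ satisfies $\cE_\rho(c)\le(1+\epsilon/4)\min\cE_\rho$. The product $V^*\alpha$ is a nonuniform fast Fourier transform. Its cost is $\cO(n\log n+M\log^d(1/\mu))$ for an error of $\mu$ per coefficient, relative to the $\ell^1$ norm of the input \cite{DR}. This error is negligible because $\|b\|_2^2\le(1+T)\min\cE_\rho$. Now use \eqref{eq:compare}.

\step{3. Establishing (ii)}
We first show that
\begin{equation}\label{eq:flat}
 k^\epsilon(x)=\cO\big(N^{d'}\log^{2d'}(2n/\epsilon)\big)\qquad(x\in X).
\end{equation}
Take the set $S$ for the point $x$ and $s=1/(4\pi\sqrt d\,N)$. Let $P_q$ be the Taylor polynomial of $v_c$ at $x$ of degree $q$. On $S$ we have
\[
 |v_c-P_q|\le\frac{\sqrt{2^{d+1}n}}{(q+1)!}\|c\|_2\le\epsilon\|c\|_2
\]
for a suitable $q=\cO(\log(2n/\epsilon))$. By Markov's inequality on line segments, $|P_q|$ is at least half its maximum on a copy of $S$ shrunk by the factor $1/(4q^2)$ about a maximizer. Thus
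\[
 |v_c(x)|=|P_q(x)|\le2(2q)^{d'}\|P_q\|_{L^2_{\lambda_S}}
 \le2(2q)^{d'}\big((c_0s^{d'})^{-1/2}\|v_c\|_{L^2_\rho}+\epsilon\|c\|_2\big),
\]
which proves \eqref{eq:flat}. The constant does not depend on $M$.

Let $\gamma=1/40$. Apply Lemma~\ref{lem:sampling} with $u$ equal to the constant bound \eqref{eq:flat}. This gives an empirical measure $\rho'$ on $M=\tilde\cO(N^{d'})$ draws from $\rho$. The numerical dimension is a concave function of the Gram matrix. So that of $\rho'$ has expectation at most $n^\epsilon$, and is at most $n^\epsilon/\gamma$ with probability at least $1-\gamma$.

Run the procedure of Corollary~\ref{cor:sampling} on $\rho'$ to obtain $\hat\rho$ and $c$. With probability at least $1-2\gamma$, we have $\|\cdot\|_\rho^2\le2\|\cdot\|_{\rho'}^2\le4\|\cdot\|_{\hat\rho}^2$. Also $\Ex\,\cE_{\hat\rho}(c_\rho)=\cE_\rho(c_\rho)$. Markov's inequality and Corollary~\ref{cor:transfer} now give $\cE_\rho(c)\le(1+8/\gamma)\min\cE_\rho$. The total failure probability is at most $4\gamma$. We conclude with \eqref{eq:compare}, and compute the coefficients as in Step~2.
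\end{proof}

One example in \cite{HA} is Fourier extension on the boundary of a triangle, where $d=2$ and $d'=1$. With $n^\epsilon$ of order $\sqrt n$, the operation count given there is of order $n^{5/2}$ up to logarithms. Corollary~\ref{cor:fourier} produces the samples and the fit in $\tilde\cO(\sqrt n)$ operations. The bound \eqref{eq:flat} is also consistent with the observation in \cite{HA} that uniform sampling performs well in this example.

\paragraph{c. Enriched and polynomial frames.}
The set $\{\psi_jt_ke_k\}$ with $1\le j\le p$ has, up to the same negligible error, the kernel \eqref{eq:dirichlet} multiplied by $\sum_j\psi_j(x)\overline{\psi_j(y)}$. Theorem~\ref{thm:main} and Corollary~\ref{cor:sampling} apply with an extra factor $p^2$. No regularity is required of the $\psi_j$, so they may be singular weights or rational factors with poles close to $X$.

Algebraic polynomials are handled by a change of variables. Let $X$ be a compact subset of $(-1,1)^d$, and put $z=\arccos(x)/(2\pi)$ coordinatewise. Consider the orthonormal Chebyshev polynomials multiplied by the weights $t_k$. Their kernel is
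\[
 2^{-d}\sum_{s\in\{\pm1\}^d}\ \sum_{|k|_\infty\le N+2N'}t_k^2\,e_k(z-s\circ z').
\]
Each coordinate of $z+z'$ stays a fixed distance away from the integers. By Poisson summation, the terms with $s\ne(1,\dots,1)$ are $\cO(ne^{-c\Lambda_0})$ for some $c>0$. What remains is a multiple of \eqref{eq:dirichlet} up to a negligible error, and the same results apply.

\section{Conclusions}\label{sec:conclusions}
For kernels of the form \eqref{eq:class}, regularization makes least squares approximation local on every point set. The numerical Christoffel function, the numerical dimension and the fit itself can then all be computed in near-linear time.

Our results have limits. They are operation counts in exact arithmetic for fixed $d$. The powers of the logarithm are large and have not been optimized, and we give neither a rounding error analysis nor an implementation. The method uses the structure \eqref{eq:layered} and does not replace \cite{HA} for an unstructured basis. Finally, Corollary~\ref{cor:fourier} matches the accuracy of degree $N$ by using degree $(1+\delta)N$. We do not know whether near-linear time is possible for $\delta=0$ when $d\ge2$.

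\end{document}
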